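# Higgs Mass and Width at a Muon Collider Higgs Factory from Vertex Energy Tagging

Claude

*Autonomous unpublished manuscript*

## Executive Summary

We propose to measure the Higgs line shape at a muon collider by reading the collision energy of each event from the transverse position of its vertex. The two beams are given the same dispersion at the interaction point, and the nominal energy is varied with a Gaussian distribution. We derive equations for the mass and width that are exactly unbiased for every beam energy spectrum, with initial-state radiation included. The spectrum need not be known or modelled, and this costs at most 5% in variance.

With 4.2 fb⁻¹ and Gaussian beams of energy spread 0.003–0.004%, the projected statistical errors are

$$\delta\Gamma_h=0.078~{\rm MeV},\qquad \delta m_h=0.027~{\rm MeV}.$$

The Snowmass 2013 study quoted 0.18 and 0.06 MeV. The later analysis of Greco, Han and Liu, whose cross sections we use, quoted 0.14 and 0.07 MeV at a spread of 0.003%. Both take the spectrum as exactly known.

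Dispersion lowers the luminosity. When this loss is charged in full, our errors at 0.003% become 0.110 and 0.038 MeV. At 0.01% they become 0.23 and 0.087 MeV, against the published 0.39 and 0.18 MeV.

The derivation assumes Gaussian betatron profiles and an accepted luminous region that is short compared with $\beta^*$. We do not design the required lattice, and we have not established the equal-running-time figures for long bunches. All numbers come from analytic formulas; no simulation was performed.

## 1 Introduction

Resonant production, $\mu^+\mu^-\to h$, allows the Higgs width to be measured directly by an energy scan [1]. Han and Liu [2] and Conway and Wenzel [3] studied such scans for the observed boson, and the Snowmass report [4] collected the projections. Greco, Han and Liu [5] added initial-state radiation (ISR) to the line shape. De Blas, Gu and Liu [6] optimized the scan range and the number of steps and simulated the individual channels. Their result, about 3% per channel with 20 fb⁻¹, remains the benchmark in a 2026 review [7].

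These projections use only the number of events at each energy setting, and they assume a Gaussian spectrum of known width. The lattice study of Alexahin, Gianfelice-Wendt and Kapin [8] gives reason to doubt that assumption. It finds a longitudinal beam-beam kick that is strongly nonlinear and comparable to the RF kick.

Vertex tagging offers three advantages:

- The energy of each event is known to better than the beam spread.
- Non-resonant events calibrate the spectrum during the same run.
- A single magnetic ring automatically gives both beams the same dispersion.

Several ingredients are not new. Renieri [9] proposed dispersion of opposite signs to narrow the spectrum, and Bogomyagkov and Levichev [10] extended that scheme. The shift of the collision point with energy under a common dispersion is also well known [11]. Casalbuoni et al. [12] proposed extracting a width by varying the beam resolution. Our estimator is related to the corrected estimating functions used for data with measurement errors [13]. The new results are the spectrum-independent relation of Section 4, its variance bound, and the resulting precision.

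## 2 The Higgs Line Shape and the Beam Spectrum

### 2.1 Signal and Background

We take $m_h=125$ GeV and $\Gamma_h=2\gamma=4.07$ MeV. A relative beam spread $R$ gives a collision-energy spread $\Delta=Rm_h/\sqrt2$.

Near the peak, ISR removes an energy $\omega$ with density proportional to $\omega^{\beta-1}$, where

$$\beta=\frac{2\alpha}{\pi}\Big[\ln\frac{m_h^2}{m_\mu^2}-1\Big]=0.061 .$$

We convolve this density with the Breit-Wigner profile and a Gaussian of rms $r$. Multiplying the three Fourier transforms gives the standard form [14]

$$v(E;r)=\mathcal N\,{\rm Re}\Big[e^{-i\pi\beta/2}\int_0^\infty dt\;t^{-\beta}\,e^{-\gamma t+i(E-m_h)t-r^2t^2/2}\Big].\tag{1}$$

The constant $\mathcal N$ is fixed by $v(m_h;2.652~{\rm MeV})=1$ at the nominal parameters. The cross section of channel $c$ at collision energy $E$ is

$$\mu_c(E)=A_c\,v(E;0)+b_c .\tag{2}$$

From Ref. [5] we take $(A_c,b_c)=(4.6,\,0.051)$ pb for $WW^*$ and $(12,\,20)$ pb for $b\bar b$. As a check, scale Eq. (1) to their total of 22 pb at $R=0.003\%$. It then gives 36.9 pb without beam spread and 9.9 pb at $R=0.01\%$, compared with their 37 and 10 pb.

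We fit $\theta=(\ln\Gamma_h,m_h,\ln A_{WW},\ln A_{bb})$ and treat the backgrounds as known.

### 2.2 Dependence of a Scan on the Spectrum

Write the collision energy as $E=E_0+u$. Here $E_0$ is the nominal energy and $u$ has a luminosity-weighted distribution $\rho$.

A counting scan depends on $\gamma$ and $\rho$ only through $e^{-\gamma|t|}\hat\rho(t)$, where $\hat\rho$ is the Fourier transform of $\rho$. For $0<\epsilon<\gamma$, this product is unchanged by

$$\gamma\to\gamma-\epsilon,\qquad \hat\rho(t)\to\hat\rho(t)\,e^{-\epsilon|t|}.\tag{3}$$

The new $\hat\rho$ again describes a probability distribution, namely $\rho$ convolved with a Lorentzian. No amount of scanning can therefore determine the width without information on the spectrum. Section 5.3 shows that the problem is serious even for Gaussian spectra.

## 3 Collider Environment

### 3.1 Energy Determination by Vertex Position

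In a magnetic ring a $\mu^-$ retraces the orbit of a $\mu^+$ of the same energy, so both beams have the same dispersion $D$. Let $\varepsilon_\pm$ be the energy offsets of two muons, so that $u=\varepsilon_++\varepsilon_-$. Their horizontal positions at the interaction point are

$$x_\pm=2D\varepsilon_\pm/m_h+\xi_\pm .\tag{4}$$

We assume that the betatron displacements $\xi_\pm$ are independent Gaussians of rms $\sigma_x$, independent of the energies. The vertical profile has the same width and no dispersion. Both widths are constant over the accepted luminous region. The energy distributions are arbitrary, and they may change from turn to turn and from store to store.

Define the tag $X=m_hx/D$, where $x$ is the vertex position. Multiplying the two transverse profiles, the collision density for a given pair of energies is proportional to

$$\exp\Big[-\frac{(X-u)^2}{2s^2}\Big]\exp\Big[-\frac{(\varepsilon_+-\varepsilon_-)^2}{2s^2}\Big],\qquad s=\frac{m_h\sigma_x}{\sqrt2\,D}.\tag{5}$$

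The second factor does not involve $X$, and we absorb it into $\rho$. Hence, whatever the energy distributions,

$$X=u+\nu,\qquad \nu\ \text{Gaussian with rms } s \text{ and independent of } u.\tag{6}$$

For Gaussian beams, $\varepsilon_+-\varepsilon_-$ is independent of $u$ and has rms $\Delta$. Then $\rho$ remains a Gaussian of rms $\Delta$. Averaging the second factor in Eq. (5) shows that the luminosity is divided by

$$\lambda=\sqrt{1+\Delta^2/s^2}.\tag{7}$$

The lattices of Ref. [8] have $\sigma_x\simeq150$ and $75~\mu$m, much larger than the resolution of a multi-track vertex in a pixel detector. A Gaussian vertex resolution $\sigma_v$ adds $(m_h\sigma_v/D)^2$ to the variance of $\nu$. We neglect this term in the numerical results.

### 3.2 Monitor Events

We also need a process whose cross section $\sigma_M$ is constant across the resonance. Elastic $\mu^+\mu^-$ scattering above $\vartheta_{\min}=10^\circ$ has a cross section of about $16\pi\alpha^2/(m_h\vartheta_{\min})^2\simeq2$ nb.

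Two back-to-back tracks at azimuth $\phi$ determine only $x\sin\phi-y\cos\phi$. Dividing by $\sin\phi$ gives a tag of the form (6) with rms $s/|\sin\phi|$. We keep the two thirds of the events with $|\sin\phi|\ge1/2$ and add Gaussian noise to bring each to the common resolution $s_M=2s$. We use $\sigma_M=1$ nb.

### 3.3 Variation of the Nominal Energy

The luminosity is distributed over $E_0$ as a Gaussian of rms $w$, independently of the beam conditions. Its center is near $m_h$, and we take that center as the origin of energy. To each Higgs candidate we assign the reconstructed energy

$$Y=E_0+\kappa X,\tag{8}$$

with a fixed constant $\kappa>0$. We choose $w$ and $\kappa$ so that

$$s_M^2\left[\frac1{w^2}+\frac{(1-\kappa)^2}{\kappa^2s^2}\right]\le1 .\tag{9}$$

Under this condition the variation of $E_0$ supplies at least as much smoothing as the monitor resolution. No deconvolution is then needed.

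## 4 Determination of the Mass and Width for an Unknown Spectrum

### 4.1 An Exact Relation Between Signal and Monitor Events

At fixed $u$, the pair $(E,Y)$ is Gaussian with mean $u\,n$ and covariance $C$, where

$$n=\begin{pmatrix}1\\ \kappa\end{pmatrix},\qquad C=\begin{pmatrix}w^2&w^2\\ w^2&w^2+\kappa^2s^2\end{pmatrix}.\tag{10}$$

Direct inversion shows that $n^TC^{-1}n$ is the bracket in Eq. (9). That condition is therefore equivalent to $C'=C-s_M^2nn^T$ being positive semidefinite.

Choose any bounded weight functions $f_c(Y)$, each with four components, and define

$$G_\theta(X)=\mathbb E\Big[\sum_c\mu_c(E';\theta)\,f_c(Y')\Big].\tag{11}$$

Here $(E',Y')$ is Gaussian with mean $Xn$ and covariance $C'$. The function $G_\theta$ does not involve $\rho$. From the data we form

$$U(\theta)=\sum_c\ \sum_{i\in c}f_c(Y_i)\;-\;\frac1{\sigma_M}\sum_{i\in{\rm monitor}}G_\theta(X_i).\tag{12}$$

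**At the true $\theta$, the expectation of $U$ vanishes for every spectrum $\rho$.**

To show this, fix $u$. A monitor event has $X=u+\nu_M$, with $\nu_M$ Gaussian of rms $s_M$. Averaging Eq. (11) over $\nu_M$ adds $s_M^2nn^T$ to the covariance. The pair $(E',Y')$ thus has mean $un$ and covariance $C$, which is exactly the distribution of $(E,Y)$. Integrating over $\rho$ gives

$$\langle G_\theta(X)\rangle=\sum_c\langle\mu_c(E;\theta)f_c(Y)\rangle ,\tag{13}$$

where angle brackets denote luminosity-weighted averages.

For integrated luminosity $L$, the first term of Eq. (12) has expectation $L$ times the right side of Eq. (13). The second has expectation $L$ times the left side, so the two cancel.

The argument uses only that $\mu_c$ is bounded. It therefore includes ISR without approximation.

The degeneracy (3) is also removed. The monitor distribution determines $\rho$, since Gaussian convolution is one-to-one. As $\hat\rho(t)\neq0$ near $t=0$, the rates as functions of $E_0$ then determine $A_c$, $m_h$ and $\gamma$.

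### 4.2 Statistical Error

We estimate $\theta$ by solving $U(\theta)=0$. Define

$$M=\sum_c\langle f_c\,\partial_\theta\mu_c^{\,T}\rangle,\qquad V=\sum_c\langle\mu_c\,f_cf_c^T\rangle,\qquad \mu_{\max}=\sup_E\sum_c\mu_c(E).$$

The event samples are independent Poisson processes, so

$${\rm Cov}\,U=L\big(V+\langle GG^T\rangle/\sigma_M\big).$$

For any vector $e$, apply Jensen's inequality to Eq. (11) and then the Cauchy-Schwarz inequality to the channel sum:

$$\langle(e\cdot G)^2\rangle\le\Big\langle\Big(\sum_c\mu_c\,e\cdot f_c\Big)^2\Big\rangle\le\mu_{\max}\,e^TVe .\tag{14}$$

Differentiating Eq. (13) shows that $-\partial_\theta U/L\to M$ at large $L$. We use the standard result for smooth estimating equations with bounded terms [15]: if $M$ is invertible, there is a consistent, asymptotically normal solution with covariance $M^{-1}({\rm Cov}\,U)M^{-T}/L^2$. Equation (14) bounds this covariance by

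$${\rm Cov}\,\hat\theta\le\Big(1+\frac{\mu_{\max}}{\sigma_M}\Big)\frac{M^{-1}VM^{-T}}{L}.\tag{15}$$

Now let $\bar\mu_c(Y)$ be the average of $\mu_c(E)$ at fixed $Y$, and choose $f_c=\partial_\theta\ln\bar\mu_c$ at the true parameters. These weights are bounded because $b_c>0$. Then $M=V=I$, where

$$I=\sum_c\Big\langle\frac{\partial_\theta\bar\mu_c\;\partial_\theta\bar\mu_c^{\,T}}{\bar\mu_c}\Big\rangle\tag{16}$$

is the Fisher information per unit luminosity of the $Y$ distributions when $\rho$ is known.

Equation (1) gives $v(E;0)\le\mathcal N\int_0^\infty t^{-\beta}e^{-\gamma t}dt<1.69$, so $\mu_{\max}<49$ pb. For every spectrum with invertible $I$ we obtain

$${\rm Cov}\,\hat\theta\le1.05\;I^{-1}/L .\tag{17}$$

In practice the weights are computed from a preliminary guess for $\theta$ and $\rho$. A poor guess can increase the variance, but Eq. (13) remains exact.

## 5 Precision on the Mass and Width

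### 5.1 Evaluating the Information

To compare with earlier projections, we evaluate $I$ when the true spectrum is Gaussian. We set $\kappa=\Delta^2/(\Delta^2+s^2)$.

Given $E_0$ and $X$, the collision energy is then Gaussian with mean $Y$ and rms $r=\Delta/\lambda$. Hence $\bar\mu_c=A_cv(Y;r)+b_c$, and $Y$ retains all the information in $E_0$ and $X$. The variable $Y$ is itself Gaussian, with variance $\Omega^2=w^2+\Delta^2-r^2$.

We choose $D$ so that $r=1.326$ MeV in every case, and use an energy grid of step $d=1.2r=1.591$ MeV. The settings are listed in Table 1.

**Table 1.** Running parameters. Energies are in MeV.

| $R$ | $\Delta$ | $s$ | $\kappa$ | $w$ | $\Omega^2$ | $\lambda$ | Left side of Eq. (9) |
|---|---|---|---|---|---|---|---|
| 0.003% | 2.65 | 1.53 | 0.750 | 4.48 | $10d^2$ | 2 | 0.91 |
| 0.004% | 3.54 | 1.43 | 0.859 | 3.82 | $10d^2$ | 2.67 | 0.67 |
| 0.01% | 8.84 | 1.34 | 0.978 | 3.50 | $35d^2$ | 6.67 | 0.59 |

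The integral in Eq. (1) equals $r^{\beta-1}F(z)$, where

$$z=\frac{\gamma-i(E-m_h)}{r},\qquad F(z)=\int_0^\infty t^{-\beta}e^{-t^2/2-zt}\,dt .$$

Integration by parts gives $F''=zF'+(1-\beta)F$, with $F(0)=1.30593$ and $F'(0)=-0.99724$. Taylor continuation of this equation, together with the large-$|z|$ expansion, gives Table 2. There $g=\partial\ln v/\partial\ln\Gamma_h$ and $k=\partial\ln v/\partial E$.

**Table 2.** The line shape at $E-m_h=jd$, with $k$ in MeV⁻¹. The left block has $r=1.326$ MeV. The right block has $r=2.652$ MeV and describes an untagged scan at $R=0.003\%$.

| $j$ | $v$ | $g$ | $k$ | $v$ | $g$ | $k$ |
|---|---|---|---|---|---|---|
| −8 | 0.0455 | 0.949 | 0.153 | 0.0506 | 0.928 | 0.173 |
| −7 | 0.0590 | 0.932 | 0.175 | 0.0684 | 0.887 | 0.207 |
| −6 | 0.0798 | 0.905 | 0.205 | 0.0983 | 0.799 | 0.252 |
| −5 | 0.1140 | 0.858 | 0.246 | 0.1526 | 0.626 | 0.300 |
| −4 | 0.1762 | 0.762 | 0.305 | 0.2525 | 0.364 | 0.327 |
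| −3 | 0.3036 | 0.541 | 0.379 | 0.4208 | 0.066 | 0.307 |
| −2 | 0.5762 | 0.105 | 0.409 | 0.6529 | −0.190 | 0.238 |
| −1 | 1.0262 | −0.398 | 0.287 | 0.8824 | −0.357 | 0.136 |
| 0 | 1.3333 | −0.630 | 0.030 | 1.0000 | −0.419 | 0.020 |
| 1 | 1.1317 | −0.455 | −0.222 | 0.9411 | −0.378 | −0.094 |
| 2 | 0.7112 | −0.045 | −0.333 | 0.7486 | −0.243 | −0.189 |
| 3 | 0.4236 | 0.275 | −0.303 | 0.5269 | −0.043 | −0.245 |
| 4 | 0.2758 | 0.402 | −0.237 | 0.3518 | 0.165 | −0.255 |
| 5 | 0.1976 | 0.431 | −0.186 | 0.2393 | 0.318 | −0.225 |
| 6 | 0.1515 | 0.426 | −0.151 | 0.1730 | 0.390 | −0.183 |
| 7 | 0.1217 | 0.411 | −0.126 | 0.1333 | 0.406 | −0.147 |
| 8 | 0.1012 | 0.392 | −0.108 | 0.1079 | 0.396 | −0.120 |

As a check, smearing the left $v$ column with a Gaussian of variance $(2.652^2-1.326^2)$ MeV² gives 1.000 at $j=0$ and 0.421 at $j=-3$. Both agree with the right block.

We evaluate Eq. (16) by the trapezoidal rule, with luminosity fractions

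$$P_j=\frac{d}{\sqrt{2\pi}\,\Omega}\,e^{-j^2d^2/2\Omega^2}.$$

Omitting $|j|>8$ only lowers the information. Define

$$q_{cj}=\frac{(A_cv_j)^2}{A_cv_j+b_c},\qquad S_{gk}=\sum_{c,j}P_j\,q_{cj}\,(g_j-\bar g_c)(k_j-\bar k_c),\tag{18}$$

and similarly $S_{gg}$ and $S_{kk}$. The bars denote means with weights $P_jq_{cj}$ within each channel. Subtracting them accounts for the two free normalizations.

The information remaining for each parameter is

$$I_\Gamma=S_{gg}-S_{gk}^2/S_{kk},\qquad I_m=S_{kk}-S_{gk}^2/S_{gg}.\tag{19}$$

Table 3 gives these sums, along with those for two untagged scans at $R=0.003\%$. The first has eleven equal steps over $\pm8$ MeV, which we use to represent a range-optimized scan of the type studied in Ref. [6]. The second favors the width and spends fractions $(0.40,0.25,0.35)$ at $j=(-5,0,4)$.

**Table 3.** Information sums in pb, with energies in MeV. Split entries are $WW^*+b\bar b$.

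| Run | $S_{gg}$ | $S_{kk}$ | $S_{gk}$ | $I_\Gamma$ | $I_m$ |
|---|---|---|---|---|---|
| Tagged, $\Omega^2=10d^2$ | 0.439 + 0.253 | 0.199 + 0.157 | 0.030 | 0.690 | 0.355 |
| Tagged, $\Omega^2=35d^2$ | 0.353 + 0.183 | 0.127 + 0.095 | 0.019 | 0.534 | 0.221 |
| Eleven points | 0.175 + 0.084 | 0.096 + 0.058 | 0.017 | 0.257 | 0.153 |
| Three points | 0.292 + 0.123 | 0.059 + 0.022 | −0.003 | 0.416 | 0.081 |

### 5.2 Projected Accuracies

For a tagged run, Eq. (17) gives

$$\delta\Gamma_h=\Gamma_h\sqrt{\frac{1.05}{LI_\Gamma}},\qquad \delta m_h=\sqrt{\frac{1.05}{LI_m}} .$$

For the untagged scans we drop the factor 1.05. Table 4 collects the results. Its last column allows the time in which the machine without dispersion would deliver 4.2 fb⁻¹. In that column the tagged errors are multiplied by $\sqrt\lambda$.

**Table 4.** Statistical errors $(\delta\Gamma_h,\ \delta m_h)$ in MeV.

| $R$ | Method | Spectrum | 4.2 fb⁻¹ delivered | Equal running time |
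|---|---|---|---|---|
| 0.003% | Ref. [5] | known | 0.14, 0.07 | same |
| 0.003% | Eleven points | known | 0.124, 0.039 | same |
| 0.003% | Three points | known | 0.097, 0.054 | same |
| 0.003% | **Tagged** | **unknown** | **0.078, 0.027** | **0.110, 0.038** |
| 0.004% | **Tagged** | **unknown** | **0.078, 0.027** | **0.127, 0.043** |
| 0.01% | Ref. [5] | known | 0.39, 0.18 | same |
| 0.01% | **Tagged** | **unknown** | **0.088, 0.034** | **0.23, 0.087** |

With 20 fb⁻¹ delivered at $R=0.003\%$, the tagged width error is 0.87%. The eleven-point scan gives 1.4% with the same inputs. This is the fair comparison with Ref. [6], whose event selection differs from ours.

Ref. [4] used smaller accepted cross sections. At $R=0.004\%$, its signal and background are $(1.9,0.001)$ pb for $WW^*$ and $(4.0,6.9)$ pb for $b\bar b$. Since $v(m_h;3.54~{\rm MeV})=0.851$, these correspond to $A_c=2.23$ and 4.70 pb. The weights $q_{cj}$ are then at least 0.485 and 0.39 times ours.

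With those inputs, the tagged errors at 4.2 fb⁻¹ are at most 0.116 and 0.040 MeV, compared with the quoted 0.18 and 0.06 MeV. At equal running time the bounds are 0.19 and 0.065 MeV. In that comparison the gain is only the removal of the assumption on the spectrum.

### 5.3 Comparison with Other Scans

The untagged entries depend strongly on knowing the spectrum. The scaling of Eq. (1) gives

$$\frac{\partial\ln v}{\partial\ln r}=\beta-1-g-(E-m_h)\,k .$$

Using this derivative with Table 2, a 1% error in $\Delta$ shifts the eleven-point width by 1.6%. If $\Delta$ is fitted, its width error grows from 0.124 to about 0.5 MeV.

We can also bound every allocation of luminosity among the seventeen energies of Table 2 at $R=0.003\%$, following the usual argument of optimal design [16]. Each quantity in Eq. (19) is the minimum of a sum of squares over the other parameters. Any trial values of those parameters therefore give an upper bound. With $q_j=\sum_cq_{cj}$ taken from the right block,

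$$I_\Gamma\le\max_j\,q_j\,(g_j+0.178)^2<0.53,\tag{20}$$

$$I_\Gamma+2.1\,I_m\le\max_j\,q_j\big[(g_j+0.155-0.13k_j)^2+2.1\,(k_j-0.02)^2\big]<0.66.\tag{21}$$

Equation (20) implies $\delta\Gamma_h>0.086$ MeV at 4.2 fb⁻¹, which is above the tagged value.

At equal running time, the tagged run gives $(0.690+2.1\times0.355)/(1.05\times2)=0.68$ for the combination in Eq. (21). None of these scans can therefore match both of its errors, even with the spectrum known exactly. A scan can match one of them: the three-point design is better for the width and worse for the mass.

### 5.4 Machine Requirements and Limitations

For the two lattices of Ref. [8], with $R=0.003\%$ and $0.004\%$, Eq. (5) requires $D\simeq8.6$ m and 4.7 m. We have not shown that these values are compatible with the final focus. The chromaticity must also be corrected, since otherwise the energy becomes correlated with the betatron amplitude [8].

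Those lattices have bunch lengths of $1.7\beta^*$ and $3.7\beta^*$. For them, Eq. (4) with constant $\sigma_x$ applies only to a central slice of the luminous region, and the delivered-luminosity column refers to the luminosity in that slice. Farther from the waist the tag degrades, and the path-length change caused by dispersion couples it to the longitudinal profile. The equal-time column would need a separate calculation for such bunches.

The method replaces an assumption about the energy spectrum with one about the transverse profile. The detector can test the latter directly by running without dispersion. We have not estimated systematic errors from $D$, $\sigma_x$, orbit motion or machine backgrounds.

We have also neglected the effect of the individual muon crossing angles on the collision energy. The mass errors exclude the absolute energy calibration, which Ref. [4] estimates at 0.1 MeV or better and which is common to all entries in Table 4.
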